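# Lettericity of graphs: a linear-time algorithm and obstructions of polynomial size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alecu, Kanté, Lozin and Zamaraev showed that graphs of lettericity at most $k$ can be recognised in time $f(k)n^3$, with $f$ doubly exponential, and that the obstructions for this class have $2^{O(k^2\log k)}$ vertices. We give a deterministic recognition algorithm with running time $2^{O(k\log k)}+O(n+m)$. We then show that obstructions of polynomial size determine lettericity up to a polynomial: every graph of lettericity at least $Ck^3\log^3k$ contains an obstruction for $k$-lettericity with $O(k^6\log^6k)$ vertices. If the lettericity is large enough in terms of $k$, there is one with $O(k^2)$ vertices, and this order is best possible.

## 1 Introduction

Petkovšek [12] defined lettericity and proved that bounding it yields a class well-quasi-ordered by induced subgraphs. The parameter was later identified as the graph counterpart of geometric griddability of permutations [1, 2]. By well-quasi-ordering, there are only finitely many *obstructions for $k$-lettericity*, that is, minimal graphs of lettericity greater than $k$.

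Alecu, Kanté, Lozin and Zamaraev [3] made this effective. They recognise graphs of lettericity at most $k$ in time $2^{O(k^2 2^{2k})}n^3$, and they bound the size of the obstructions by $2^{O(k^2\log k)}$. Noting that the familiar families of unbounded lettericity contain obstructions of linear size, they conjectured a linear bound in general. Deciding lettericity has since been shown NP-complete by Fernau, German, Mann and Morawietz [8] and by Vatter [15].

We improve both results of [3]. Our algorithm runs in time $2^{O(k\log k)}+O(n+m)$ on a graph with $n$ vertices and $m$ edges. The dependence on the graph is thus linear, with a constant independent of $k$. As for obstructions, we show that a graph $G$ of lettericity greater than $k$ contains one with

- $2^{O(k\log k)}$ vertices, always;
- $O(k^6\log^6k)$ vertices, if the lettericity of $G$ is at least $Ck^3\log^3k$;
- $O(k^2)$ vertices, if the lettericity of $G$ is sufficiently large in terms of $k$.

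The last bound is tight. So for families of unbounded lettericity, which motivated the conjecture of [3], the correct order is quadratic, and the conjecture fails. The proof of the second bound also gives an approximation algorithm whose running time is polynomial regardless of $k$.

Section 2 fixes the notation. Section 3 contains the algorithm and the first bound, Section 4 the second bound, and Section 5 the third. Section 6 lists what remains open.

## 2 Preliminaries

**Common notation.** Throughout, $k\ge2$ and logarithms are binary. A vertex *distinguishes* two other vertices if it is adjacent to exactly one of them. Two vertices are *twins* if no vertex distinguishes them. A vertex *hits* a set $X$ if it belongs to $X$ or distinguishes two members of $X$. The *trace* of a vertex on a set is its neighbourhood in that set. Two disjoint sets are *homogeneous* if all edges or no edges between them are present. We write $\operatorname{fvs}(\Gamma)$ for the least number of nodes meeting all directed cycles of a digraph $\Gamma$. Algorithms run on a word RAM and receive adjacency lists.

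**Letter graphs.** A *$k$-letter realisation* of $G$ is a linear order on $V(G)$ together with an assignment of letters from $[k]$, such that for $x<y$ the adjacency of $x$ and $y$ depends only on the ordered pair of their letters. The pairs that give edges form the *decoder*, and the letters read in order form the *word*. The lettericity $\operatorname{letr}(G)$ is the least number of letters in a realisation. The first and last vertices of each letter are the *terminals*. An order *respects* a set $X$ if every vertex distinguishing two members of $X$ lies between them.

In the next lemma, (a) appears in [8] and (d) in [12].

**Lemma 1.**

(a) *An order and a letter assignment form a realisation if and only if the order respects every letter class.*

(b) *The order of a realisation respects every set that no terminal hits.*

(c) *If $\operatorname{letr}(G)\le k$, the vertices outside a set $S$ have at most $k(|S|+1)$ traces on $S$.*

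(d) *A $k$-letter realisation of $G-v$ yields a $(2k+1)$-letter realisation of $G$.*

*Proof.* (a) Necessity is immediate. Conversely, for $x<y$, let $x'$ be the first vertex with the letter of $x$, and $y'$ the last with the letter of $y$. The pairs $xy$, $x'y$ and $x'y'$ have the same adjacency.

(b) If $z$ distinguishes $x,y$ and precedes both, then so does the first vertex with the letter of $z$. The other side is symmetric.

(c) The set $S$ cuts the order into at most $|S|+1$ intervals. Within an interval, the letter determines the trace.

(d) Give $v$ a new letter and divide every other letter according to adjacency to $v$. ∎

## 3 A linear-time algorithm

### 3.1 An automaton for $k$-lettericity

Fix a decoder $D$ with at most $2k+1$ letters, which we call *colours*. We look for $k$-letter realisations of the graph $G(u)$ represented by a word $u$ over $D$.

A *label* is the set of in-neighbours, or the set of out-neighbours, of a colour in $D$. A *context* is a graph $F$ with a label at each vertex. The graph $u\oplus F$ consists of $G(u)$ and $F$, with each vertex of $F$ joined to the vertices whose colour is in its label. For a colour $c$, form $cF$ by adding to $F$ a vertex labelled by the in-neighbours of $c$ and adjacent to the vertices whose label contains $c$. Then $uc\oplus F=u\oplus cF$.

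A *state* is a pair $(u,\rho)$, where $\rho$ is a $k$-letter realisation of $G(u)$. It *fits* $F$ if $\rho$ extends to a $k$-letter realisation of $u\oplus F$.

For each label, consider the pairs $x<y$ in $\rho$ that have the same letter and of which exactly one member has its colour in the label. If there are any, select by a fixed rule one pair with $x$ largest and one with $y$ smallest. The *core* of the state is its restriction to the terminals and the selected pairs. It has at most $18k+8$ vertices.

**Lemma 2.** *Suppose that an order and a letter assignment on $u\oplus F$ restrict to $\rho$ on $G(u)$, and to a realisation on the core together with $F$. Then they form a realisation.*

*Proof.* Suppose that $v\in F$ distinguishes two vertices $x<y$ of $G(u)$ with the same letter. Then $v$ lies inside both pairs selected for its label, and so $x<v<y$.

Now take any vertices $x<y$. If $x\in G(u)$, replace it by the first vertex of $G(u)$ with its letter. If $y\in G(u)$, replace it by the last one with its letter. The order and the letters of the pair are unchanged. So is its adjacency: this follows from $\rho$ if both vertices are in $G(u)$, and from the previous paragraph if only one is. The new pair lies in the core together with $F$, where adjacency depends only on the letters. ∎

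Define a nondeterministic automaton on the states with $|u|\le18k+8$, starting at the empty state. On reading $c$, it may move from $(u,\rho)$ to the core of any state $(uc,\rho^+)$ with $\rho^+$ extending $\rho$. It has $N=2^{O(k\log k)}$ states and can be built in time $2^{O(k\log k)}$.

By Lemma 2, a state fits $cF$ if and only if one of its $c$-successors fits $F$. Hence $\operatorname{letr}(u\oplus F)\le k$ if and only if some state reached by $u$ fits $F$. Both directions are constructive. A realisation determines a run by restriction. Conversely, given a run and an extension of its last state to $F$, we undo the transitions from last to first. Each step inserts the dropped vertices into a linked list, consistently with $\rho^+$, in time $k^{O(1)}$.

Iterative compression [13] now gives a first algorithm.

**Lemma 3.** *With $2^{O(k\log k)}n^2$ operations and adjacency queries, one can find a $k$-letter realisation of an $n$-vertex graph or conclude that there is none.*

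*Proof.* Add the vertices one at a time. After each addition, apply Lemma 1(d) and run the automaton on the resulting word, with the empty context. ∎

**Lemma 4.** *Given a nonempty word $u$, one can find in time $2^{O(k\log k)}|u|$ a subword $u_0$ of length at most $N$ with the following property. For every context $F$, a $k$-letter realisation of $u_0\oplus F$ can be converted into one of $u\oplus F$ in time $2^{O(k\log k)}(|u|+|V(F)|)$.*

*Proof.* Let $\mathcal R(u)$ be the set of states reached by words that contain $u$ as a subword. Then $\mathcal R(uc)\subseteq\mathcal R(u)$. Moreover, $\mathcal R(uc)$ is obtained from $\mathcal R(u)$ by one $c$-transition followed by arbitrary transitions. Scan $u$ and keep only the positions at which this set shrinks. The resulting word $u_0$ has length at most $N$, and $\mathcal R(u_0)=\mathcal R(u)$.

A realisation of $u_0\oplus F$ gives a state of $\mathcal R(u)$ with an extension to $F$. Predecessors stored during the scan give a run to this state on a word of length $O(N|u|)$ containing $u$. Undo this run and delete the superfluous vertices. ∎

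**Corollary 5.** *Every obstruction for $k$-lettericity has $2^{O(k\log k)}$ vertices.*

*Proof.* By Lemma 1(d), the obstruction is $G(u)$ for a word $u$ with at most $2k+1$ colours. Lemma 4 gives $\operatorname{letr}(G(u_0))>k$, so $u_0=u$. ∎

### 3.2 Dividing the graph

To become faster than Lemma 3, we divide the graph into parts on which the rest has few traces, and shorten the parts separately. This follows the pattern of protrusion replacement [5].

Call a graph *reduced* if no four vertices are pairwise twins. If $x_1<\dots<x_j$ have the same letter, the sets of vertices distinguishing consecutive pairs are disjoint, and all these vertices distinguish $x_1,x_j$. So in a reduced graph,

$$\text{if at most } d \text{ vertices distinguish } x_1,x_j, \text{ then } j\le3(d+1).\tag{1}$$

**Theorem 6** ([9]). *Given an $n$-vertex graph and an integer $w$, one can in time $O(w^7n\log n)$ find a tree decomposition of width $O(w^2)$ or conclude that the treewidth is at least $w$.*

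**Lemma 7.** *Let $G$ be reduced, $n\ge2$ and $r=\lceil n^{1/20}\rceil$. In time $O(n+m)+k^{O(1)}n^{1.8}$ one can either conclude that $\operatorname{letr}(G)>k$, or find*

- *a partition of $V(G)$ into $O(r)$ parts, each of size $k^{O(1)}n/r$, and*
- *for each part $X$, a set $Q_X$ of vertices outside $X$ representing all traces of such vertices on $X$, with $\sum_X|Q_X|=k^{O(1)}n/r$.*

*Proof.* We analyse the procedure using a fixed $k$-letter realisation. If one of the resulting bounds is exceeded, the procedure rejects.

*Distances.* Let $d(x,y)=|N(x)\triangle N(y)|$. Divide $V(G)$ into $O(n^{2/3})$ blocks of size at most $\lceil n^{1/3}\rceil$. Partition refinement groups the vertices by their traces on each block in total time $O(m+n^{5/3})$. Each block has $O(kn^{1/3})$ traces, so we can tabulate their pairwise symmetric differences in total time $O(k^2n^{5/3})$. We can then compute $d(x,y)$ in time $O(n^{2/3})$, and list $N(x)\triangle N(y)$ in additional time $O(d(x,y))$.

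*Clusters.* Start with a single cluster, of radius $r^{20}\ge n$. For $i=19,\dots,1$, divide every cluster greedily into clusters of radius $r^i$ whose centres are at pairwise distance greater than $r^i$. Two centres from one old cluster are distinguished by at least $r^i-1\ge r^i/2$ and at most $2r^{i+1}$ vertices. Hence at most $4r+1$ of them share a letter. After $O(krn)$ distance queries we have $k^{O(1)}n/r$ centres, and every vertex $v$ has a centre $c(v)$ with $d(v,c(v))\le r$.

*A graph of small treewidth.* Form a graph $H$ on $V(G)$ by joining each $v\ne c(v)$ to $c(v)$ and to all vertices distinguishing $v,c(v)$. We say that $v$ *owns* these at most $r+1$ edges.

Let $E$ consist of the first $r$ and the last $r$ vertices of each letter. If $z$ distinguishes $v,c(v)$ and precedes both, then so do all earlier vertices with its letter, and thus $z\in E$. The same holds if $z$ follows both. So if an edge of $H-E$ crosses a cut of the order, its owner $v$ and $c(v)$ are on opposite sides.

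Consider the pairs $(x,y)$ with $x$ before the cut, $y$ after it, $d(x,y)\le r$, and two prescribed letters. For two such pairs, a vertex distinguishing $x,x'$ lies before the cut, so it does not distinguish $y,y'$. It therefore distinguishes $x,y$ or $x',y'$. By (1), there are $O(r)$ possible vertices $x$, and likewise $O(r)$ vertices $y$. Hence $O(k^2r^2)$ edges of $H-E$ cross each cut, and $H$ has treewidth $O(k^2r^2)$.

*The parts.* Apply Theorem 6 to $H$. The usual bottom-up greedy choice gives at most $r$ bags whose union $S$ leaves only components of size at most $n/r$. Here $|S|=O(k^4r^5)$. Make $S$ one part, and group the components of $H-S$ into $O(r)$ parts of size at most $2n/r$.

Let $X$ be one of the latter parts. A vertex outside $X\cup S$ is not in $c(X)$, and it distinguishes no $v\in X$ from $c(v)$. Its trace on $X$ is thus determined by its trace on $c(X)\subseteq X\cup S$. So there are at most $|S|+k(|c(X)|+1)$ traces on $X$, and at most $k(|S|+1)$ on $S$. These numbers sum to $k^{O(1)}n/r$. Partition refinement finds all the representatives in time $O(m+rn)$. ∎

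**Theorem 8.** *There is a deterministic algorithm that, given $G$ and $k$, decides in time $2^{O(k\log k)}+O(n+m)$ whether $\operatorname{letr}(G)\le k$, and if so returns a $k$-letter realisation.*

*Proof.* Find the twin classes by partition refinement and keep at most three vertices of each. This takes linear time and creates no new twins. As in [3, 15], the deleted vertices can be restored in any realisation. Indeed, let $x_1<x_2<x_3$ be twins, and let $z$ share the letter of $x_2$, say with $z>x_2$. Then $x_2z$, $x_1z$ and $x_1x_2$ have the same adjacency. So further twins can be inserted next to $x_2$ with its letter.

We may now assume that $G$ is reduced. At least $n/2$ vertices have degree at most $4m/n$. If $\operatorname{letr}(G)\le k$, then (1) gives $n/2\le3k(8m/n+1)$. We therefore reject unless

$$n^2\le48k(n+m).\tag{2}$$

Sort the adjacency lists in linear time, so that a query costs $O(\log n)$. Apply Lemma 7, and apply Lemma 3 to each graph $G[X\cup Q_X]$, rejecting if it fails.

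The vertices of $Q_X$ cut the resulting word into at most $|Q_X|+1$ factors. Let $u$ be one of them. Each other vertex of $X\cup Q_X$ is joined to $u$ according to a label. By the choice of $Q_X$, so is each other vertex of $G$. Thus every induced subgraph containing $u$ has the form $u\oplus F$.

Shorten all $k^{O(1)}n/r$ factors by Lemma 4. This leaves an induced subgraph with $2^{O(k\log k)}n/r$ vertices, to which we apply Lemma 3. If it has a realisation, restore the factors one at a time by Lemma 4. Otherwise reject.

Apart from $O(n+m)$, the time is $2^{O(k\log k)}n^2\log n/r\le g(k)n^{1.96}$, where $g(k)=2^{O(k\log k)}$. If $n^{0.04}\ge kg(k)$, this is at most $n^2/k$, which is $O(n+m)$ by (2). Otherwise it is $2^{O(k\log k)}$. ∎

## 4 Obstructions of polynomial size

Call $G$ *$(k,s)$-local* if all its induced subgraphs with at most $s$ vertices have lettericity at most $k$. Equivalently, $G$ contains no obstruction with at most $s$ vertices. The bound of Lemma 1(c) holds in such a graph whenever $s\ge(k+1)(|S|+1)$.

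We want to bound the lettericity of a local graph. We first partition it into classes that behave like letters on any six vertices. It then remains to cut the classes so as to destroy the cycles of an auxiliary digraph. The main step shows that if many cuts are needed, then a small subgraph already needs almost as many.

### 4.1 Auxiliary tools

A *knot* is a family of disjoint vertex sets that are not the letter classes of any realisation of the subgraph induced by their union. A vertex hits a knot if it hits one of its sets. By Lemma 1(a) and (b), in a realisation every knot is hit by a terminal. This gives the following.

**Observation 9.** *If none of $2k+1$ knots is hit by a vertex of another, then their union induces a graph of lettericity greater than $k$.*

We use the $\varepsilon$-net theorem [10] in the following form. A finite set system of VC-dimension at most $d$ and fractional hitting number at most $h$, where $d,h\ge2$, has a hitting set of size $O(dh\log(dh))$.

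**Lemma 10.** *There is a constant $C_0$ such that every $(k,C_0k^2)$-local graph has a set $T_0$ of $O(k\log^2k)$ vertices hitting all knots with at most six vertices.*

*Proof.* Let $h$ be the fractional hitting number of these knots, and put $j=4k+2$. Suppose that $h\ge12j$. By linear programming duality, there is a distribution on the knots under which each vertex hits with probability at most $1/h$. Draw $j$ knots independently. Each is hit by a vertex of another with probability at most $6j/h\le1/2$. Some outcome therefore contains $2k+1$ knots as in Observation 9, contrary to locality. So $h=O(k)$.

Let $S$ be a set of $d=\lceil c\log k\rceil$ vertices, for a large constant $c$. The members of $S$ that hit a knot are determined by the way its vertices are grouped, by those of its vertices that lie in $S$, and by the traces of the others. This allows only $O((kd)^6)<2^d$ subsets. So the VC-dimension is $O(\log k)$, and the $\varepsilon$-net theorem applies. ∎

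Fix any set $T_0$ hitting all knots with at most six vertices. Partition $V(G)\setminus T_0$ into *classes* by the trace on $T_0$, and let $p$ be their number. Any at most six vertices outside $T_0$ have a realisation whose letters are given by the classes.

**Lemma 11.** *Every class $X$ is a clique or an independent set. It can be ordered so that, for each other class $Y$, the traces on $X$ of the vertices of $Y$ are all initial segments or all final segments.*

*Proof.* The first assertion holds for any three vertices of $X$, and hence for $X$. Let $\Delta(u,v)$ be the set of vertices distinguishing $u,v\in X$, and choose $x,y\in X$ with $|\Delta(x,y)|$ maximum.

Suppose that $\Delta(x,u)\not\subseteq\Delta(x,y)$. Then some vertex distinguishes $u$ from both $x$ and $y$. By maximality, each of $x,y$ is likewise distinguished from the other two by a single vertex. This is impossible for the middle one of three vertices with the same letter. So $\Delta(x,u)\subseteq\Delta(x,y)$ for all $u$.

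If $\Delta(x,u)$ and $\Delta(x,v)$ were incomparable, then $x,u,v,y$ would have four different traces on two vertices. This too is impossible within a letter. Order $X$ by inclusion of the sets $\Delta(x,u)$. Every trace on $X$ is then an initial or a final segment.

Finally, suppose that $z,z'\in Y$ have nonempty proper traces of opposite kinds. Then both distinguish the two ends of $X$, and both ends distinguish $z,z'$. No order respects these two pairs. ∎

A realisation might traverse a class in either direction. We therefore double the classes, much as matrices are doubled in the theory of grid classes [1]. Each class $x_1,\dots,x_j$ gives two *lines*, $x_1^+,\dots,x_j^+$ and $x_j^-,\dots,x_1^-$. Their entries are called *elements* and inherit adjacency from $G$. Changing signs is called *mirroring* and is denoted by a bar.

For each pair of classes choose a line $L$ of one and a line $M$ of the other, so that the traces on $L$ are initial and those on $M$ are final. Call $L,M$ *parallel*, and likewise $\bar L,\bar M$. For $x\in L$ and $y\in M$, put $x\lhd y$ if they are adjacent and $y\lhd x$ otherwise. On the mirror images, put $\bar v\lhd\bar u$ whenever $u\lhd v$. This relation is *monotone*: $u\lhd v$ remains true if $u$ moves earlier on its line or $v$ moves later.

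A *link* is a pair $(a,b)$ of consecutive elements of a line. Its *interior* consists of the elements $z$ with $a\lhd z\lhd b$. The interior contains exactly one copy of every vertex distinguishing $a,b$. The *precedence graph* of a set $\mathcal E$ of links has the arcs $ab$, $az$ and $zb$, for all $(a,b)\in\mathcal E$ and all $z$ in its interior. Let $\tau(\mathcal E)$ be the least number of links whose removal from $\mathcal E$ makes the precedence graph acyclic. Write $\tau$ when $\mathcal E$ contains all links.

**Lemma 12.** $\operatorname{letr}(G)\le|T_0|+2p+2\tau$.

*Proof.* Remove $\tau$ suitable links and their mirror images. Choose a generic real function $\varphi$ that increases along the remaining arcs. Mirroring reverses these arcs, so $\psi(v)=\varphi(v)-\varphi(\bar v)$ also increases along them.

Cut the classes at the removed links, and cut each piece once more where $\psi$ changes sign. Order the vertices by $|\psi|$. Two consecutive vertices of a resulting piece correspond to a link $(a,b)$ with $0<\psi(a)<\psi(b)$, and its interior has values in between. So the order is monotone on each piece and respects it. The vertices of $T_0$ distinguish no two vertices of a class and can be given separate letters. Apply Lemma 1(a). ∎

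To apply Menger's theorem, we turn links into nodes. Define a digraph $\Gamma(\mathcal E)$ with two nodes for each $e=(a,b)\in\mathcal E$:

- the node $e'$, whose only *entry* is $a$ and whose *exits* are the interior elements of $e$;
- the node $e''$, whose entries are $a$ and the interior elements, and whose only exit is $b$.

Put an arc $\alpha\to\beta$ *via* $z$ whenever $z$ is an exit of $\alpha$ and an entry of $\beta$, allowing parallel arcs. For consecutive links $e=(a,b)$ and $f=(b,c)$, add also an arc $e'\to f'$ via $b$.

The arcs $e'\to f'$ and $e''\to f''$ between consecutive links partition the nodes into directed paths, called *tracks*. All other arcs are *hops*. For a set $F$ of hops, $\Gamma_F$ consists of the tracks and $F$. Every cycle of a precedence graph lifts to a closed walk through nodes of the same links, so

$$\tau(\mathcal E)\le\operatorname{fvs}(\Gamma(\mathcal E)).\tag{3}$$

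**Lemma 13.** *There is a constant $c$ with the following property. Put $w=ck^2(k+|T_0|)$. If $F$ is a set of hops of $\Gamma(\mathcal E)$ and $G$ is $(k,5|F|+w)$-local, then $\operatorname{fvs}(\Gamma_F)\le w$.*

*Proof.* We first count the links hit by a set $Q\subseteq V(G)\setminus T_0$. Only $O(|Q|)$ of them contain a copy of a vertex of $Q$. Among the others, taken on one line of each class, the first ends have pairwise different traces on $T_0\cup Q$. So $Q$ hits $O(k(|Q|+|T_0|+1))$ links. Locality provides this trace bound for the sets used below.

For each hop in $F$, take the ends of its two links and the element it goes via. Let $U$ be the set of underlying vertices. Fix a $k$-letter realisation of $G[U]$, with order $<$ and terminal set $T$. Cut the classes at the links hit by $T$. This gives $O(k(k+|T_0|))$ pieces. By Lemma 1(b), the order respects $P\cap U$ for every piece $P$.

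A vertex distinguishing members of $P\cap U$ divides this set into an initial and a final segment, both in the class order and in $<$. So, up to twins of $G[U]$, the two orders are equal or opposite on it. After permuting twins within pieces, they are exactly equal or opposite. Call a copy of a vertex of $P\cap U$ *forward* if its line traverses $P\cap U$ in increasing order.

Let $Q$ contain the two ends of every nonempty set $P\cap U$. Delete the nodes of all links hit by $T\cup Q$. These are at most $w$ nodes, and we claim that no cycle of $\Gamma_F$ remains.

Let $(a,b)$ be a remaining link and $z$ an element of its interior, all three being copies of vertices of $U$. Let $y$ be the last copy of a vertex of $U$ in the piece of $z$, along the line of $z$. By monotonicity $a\lhd y$. As $y$ does not hit the link, also $b\lhd y$. Thus $z$ distinguishes $a,b$, and $b$ distinguishes $z,y$. So $a,z,b,y$ is monotone in $<$, and $z$ is forward exactly when $a$ and $b$ are.

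A remaining cycle contains a hop, and between two hops it stays in one piece. Hence the elements involved in its hops are all forward or all not forward. Reversing $<$ if necessary, assume the former. Let two successive hops go via $z$ and $z_1$, and let the stretch of track between them run from the link $(a,b)$ to the link $(a_1,b_1)$. On a track of nodes $e'$ we have $z=a\le a_1<z_1$. On a track of nodes $e''$ we have $z<b\le b_1=z_1$. So these elements increase all the way around the cycle, which is impossible. ∎

### 4.2 Keeping few hops

Consider any digraph whose nodes are partitioned into tracks. Call it *timed* if its arcs can be listed so that the arcs at every node appear in this order: the entering track arc, the entering hops, the leaving hops, the leaving track arc. Any of these may be absent. A timed digraph is acyclic.

The next lemma is similar in purpose to the treewidth sparsifiers of [6]. Its proof uses a dimension argument familiar from the theory of algebraic groups.

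**Lemma 14.** *Let $\Gamma$ be timed, with $q$ tracks. Let $A_0$ and $B_0$ be disjoint sets of sources and sinks, each member of which is a one-node track. There is a set $F$ of at most $q|A_0|$ hops such that, for all $A\subseteq A_0$ and $B\subseteq B_0$, the maximum number of disjoint $A$–$B$ paths is the same in $\Gamma_F$ as in $\Gamma$.*

*Proof.* Give the $j$th hop in the list a variable weight $t_j$, and give track arcs weight 1. Take a matrix with rows indexed by $A_0$ and columns indexed by tracks. Initially, each row has a 1 at its own track and zeros elsewhere. For each hop in turn, add $t_j$ times the column of its tail to the column of its head. By the order of the list, the final entry at $(a,b)\in A_0\times B_0$ is the total weight of the $a$–$b$ paths.

By Lindström's lemma [11], the minor on rows $A$ and columns $B$ is the signed sum of the weights of the systems of $|A|$ disjoint $A$–$B$ paths. Such a system is determined by its hops, so no terms cancel. The minor is therefore a nonzero polynomial exactly when a system exists.

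Let $V_j$ be the Zariski closure of the set of complex matrices obtainable after $j$ hops. It is the closure of a polynomial image of $V_{j-1}\times\mathbb C$, so it is irreducible. Taking $t_j=0$ shows that $V_{j-1}\subseteq V_j$. A strict inclusion raises the dimension, and so occurs at most $q|A_0|$ times. Let $F$ consist of the corresponding hops. By induction on $j$, omitting the other hops changes none of the closures. Hence the same minors vanish identically. ∎

We combine this with a recursive separation argument of the kind used for feedback sets in [14].

**Lemma 15.** *Suppose that $\tau(\mathcal E)=t\ge2$ and that $\Gamma=\Gamma(\mathcal E)$ has at most $4t$ tracks. Then some set $F$ of $O(t^2)$ hops satisfies $\operatorname{fvs}(\Gamma_F)\ge t/(\log t+2)$.*

*Proof.* Take $t$ links whose removal makes the precedence graph acyclic, and let $S$ be the set of their $2t$ nodes. Then $\Gamma-S$ is timed. To see this, list its arcs according to the position, in a topological order of that precedence graph, of the elements they go via. Among the arcs via $z$, where $e$ is the link ending at $z$ and $f$ is the link starting there, put first $e'\to f'$, then the hops leaving $e''$, then $e''\to f''$, and then the rest.

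We delete nodes in rounds. Let $Z$ be the set deleted so far. In a round we treat every strong component $W$ of $\Gamma-Z$ that contains a cycle. Put $S_W=S\cap W$, which is nonempty.

In $\Gamma[W]$, replace each node of $S_W$ by a source carrying its leaving arcs and a sink carrying its entering arcs. Regard all these arcs as hops. A strong component meets a directed path in a subpath, so the resulting digraph has at most $4t+|Z|+3|S_W|$ tracks. It is timed: insert an arc from a source just after the track arc entering its head, or at the start if there is none, and treat the remaining arcs to sinks symmetrically. Lemma 14 gives a set $F_W$ with

$$|F_W|\le|S_W|\,(10t+|Z|).\tag{4}$$

Let $Y$ be a minimum feedback set of the subgraph of $\Gamma[W]$ formed by the track arcs and $F_W$, and put $\nu_W=|Y|$. List $S_W\setminus Y$ as $s_1,\dots,s_h$, following a topological order of what remains. Put $i=\lceil h/2\rceil$. Let $A$ consist of the sources with index at least $i$, and $B$ of the sinks with index at most $i$.

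The set $Y\setminus S$ meets all $A$–$B$ paths whose hops lie in $F_W$. By Lemma 14 and Menger's theorem, some set of at most $|Y\setminus S|$ nodes meets all $A$–$B$ paths. Delete the corresponding nodes of $W$, together with $Y\cap S$. These are at most $\nu_W$ nodes. A remaining closed walk in $W$ never passes from an index at least $i$ to an index at most $i$. So its indices are all below $i$ or all above $i$. Each new strong component with a cycle therefore contains at most $|S_W|/2$ nodes of $S$.

After at most $\log t+2$ rounds no cycle remains. By (3), at least $t$ nodes have then been deleted. Take the first round in which $\sum_W\nu_W\ge t/(\log t+2)$. At its start $|Z|<t$. Let $F$ consist of the hops of $\Gamma$ in the sets $F_W$ of this round. Then $|F|=O(t^2)$ by (4). As the components are disjoint, $\operatorname{fvs}(\Gamma_F)\ge\sum_W\nu_W$. ∎

### 4.3 The polynomial bound

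**Theorem 16.** *There is a constant $C$ such that every graph of lettericity at least $Ck^3\log^3k$ contains an obstruction for $k$-lettericity with at most $Ck^6\log^6k$ vertices.*

*Proof.* Let $t=\lceil C_1k^3\log^3k\rceil$, where $C_1$ is a large constant, and let $C$ be large in terms of $C_1$. Suppose that $G$ is $(k,Ck^6\log^6k)$-local. Take $T_0$ from Lemma 10. Then $p=O(k^2\log^2k)$, so $p\le t$.

Suppose that $\tau\ge t$. Remove links one at a time from the ends of the lines, until the remaining set $\mathcal E$ has $\tau(\mathcal E)=t$. The digraph $\Gamma(\mathcal E)$ has at most $4p$ tracks. Lemma 15 gives a set $F$ of $O(t^2)$ hops, and Lemma 13 applies to it. Together they give

$$\frac{t}{\log t+2}\le\operatorname{fvs}(\Gamma_F)=O(k^3\log^2k),$$

with an implied constant independent of $C_1$. This is false for large $C_1$. Hence $\tau<t$, and Lemma 12 gives $\operatorname{letr}(G)<Ck^3\log^3k$. ∎

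**Corollary 17.** *There is a polynomial-time algorithm that, given an $n$-vertex graph $G$, returns a realisation with $O(k^3\log^2n\log\log n)$ letters, where $k=\operatorname{letr}(G)$.*

*Proof.* Some $2k$ vertices hit all knots, so the greedy algorithm finds a set $T_0$ of size $O(k\log n)$. Applying Lemma 13 to all links and all hops gives $\operatorname{fvs}(\Gamma)=O(k^3\log n)$. A minimum directed feedback vertex set can be approximated within a factor $O(\log n\log\log n)$ in polynomial time [7]. The proofs of (3) and Lemma 12 turn such a set into a realisation. ∎

## 5 The optimal size for large lettericity

Put $q=4(3k+1)$. Besides the unions of knots in Observation 9, we need one more configuration.

**Lemma 18.** *Let a graph have vertices $v_{t,i}$, with row $t\in[q]$ and column $i\in[q]$. Suppose that $v_{t,i}$ and $v_{t+1,i}$ are distinguished by exactly those of $v_{t,i+1}$ and $v_{t+1,i-1}$ that exist. Then the graph has lettericity greater than $k$.*

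*Proof.* Suppose that there is a $k$-letter realisation. Divide the rows into blocks of four, and likewise the columns. Choose $k+1$ row blocks and $k+1$ column blocks that contain no terminal.

Consider the auxiliary grid with edges $v_{t,i}v_{t,i+1}$ and $v_{t,i+1}v_{t+1,i}$. In each chosen row block take the second row. In each chosen column block take the two middle columns, omitting rows $1$ and $q$. These sets form paths in the grid, and every row path meets every column path.

Some prefix of the order divides all the row paths or all the column paths. Indeed, take the shortest prefix meeting all row paths. If it does not divide them all, remove its last vertex. The result contains one row path and misses another, so it divides every column path.

On each of these $k+1$ divided paths choose a grid edge $uv$ with $u$ in the prefix and $v$ outside. The vertex $u$ distinguishes $v$ from a vertex $v'$ next to it in its column. Only vertices of the same block hit $\{v,v'\}$, so $v'<u<v$ by Lemma 1(b). Two of the chosen vertices, say $u<\tilde u$, have the same letter. Then $v'<u<\tilde u<v$, and so $\tilde u$ also distinguishes $v,v'$. But $\tilde u$ belongs to another block. ∎

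**Theorem 19.** *There are a constant $C$ and a function $f$ such that every graph of lettericity at least $f(k)$ contains an obstruction for $k$-lettericity with at most $Ck^2$ vertices.*

*Proof.* Let $s=\max\{C_0k^2,\,q^2,\,3q(2k+1)\}$. Suppose that there is a sequence of $(k,s)$-local graphs whose lettericity tends to infinity. By Lemmas 10 and 12, their numbers of lines are bounded, while $\tau\to\infty$.

Take a nonprincipal ultraproduct of these graphs, with their lines and the relation $\lhd$. It is $(k,s)$-local and has finitely many lines. As usual, an *internal* object is an ultraproduct of objects in the factors. A nonempty internal subset of a line has a first and a last element. Cycles are understood to be internal, so an acyclic internal digraph has an internal topological order. By Łoś's theorem, it suffices to make the precedence graph acyclic by removing finitely many links.

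A *gap* is a nonempty initial segment of a line with no last element. Its members are *below* the gap, and the other elements of the line are *above* it. A *window* is an interval $[a,b]$ with $a$ below and $b$ above. Its *lower part* consists of its elements below the gap.

Let $\gamma$ be a gap and $M$ a line parallel to the line of $\gamma$. Let $\gamma_M$ be the initial segment of those $y\in M$ with $y\lhd x$ for some $x\in\gamma$. Each $y\in\gamma_M$ satisfies $y\lhd J$ for some window $J$ of $\gamma$. Each other $y\in M$ satisfies $J\lhd y$ for some window $J$, because $\{x:x\lhd y\}$ is internal and contains $\gamma$. This leaves two cases.

(i) The segment $\gamma_M$ is not a gap. Then $\gamma_M\lhd J\lhd M\setminus\gamma_M$ for some window $J$ of $\gamma$.

(ii) The segment $\gamma_M$ is a gap. Then for each window $[a,b]$ of $\gamma_M$ there is a window $J$ of $\gamma$ with $a\lhd J\lhd b$.

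In case (ii), call $\gamma$ and $\gamma_M$ *coupled*. This relation is symmetric. Indeed, for $x\in\gamma$ the set $\{y\in M:y\lhd x\}$ is internal, so it is a proper subset of $\gamma_M$, whereas for $x\notin\gamma$ it contains $\gamma_M$. In particular, for coupled gaps every element below one is $\lhd$ every element above the other. The coupling graph has bounded degree.

Finitely many gaps have disjoint windows whose lower parts are disjoint as sets of vertices, and homogeneous whenever the gaps are not coupled. For two gaps of one class, homogeneity follows from Lemma 11. For $\gamma$ and the mirror image of the complement of $\gamma_M$, it follows from the last paragraph. In all other cases it follows from (i) and (ii). We use only such windows.

After choosing an element of a lower part, we can shrink the windows so that it precedes its own window and is $\lhd$ all coupled windows. We call this *advancing*.

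**Claim 1.** *The coupling graph has no induced path on $q$ gaps. In particular, its components are finite.*

*Proof of Claim 1.* Given such a path, choose $v_{t,i}$ below its $i$th gap, in lexicographic order of $(t,i)$, advancing after each choice. In consecutive columns, the earlier of two elements is $\lhd$ the later. Other pairs of columns are homogeneous, and each column is a clique or an independent set. Lemma 18 now contradicts locality. ∎

Fix a component, with windows $J_1,\dots,J_h$. Let $Q$ be the digraph on their union in which $x\to y$ if $x$ precedes $y$ in the same window, or if $x\lhd y$ and their windows are coupled.

**Claim 2.** *If the windows are small enough, then $Q$ is acyclic.*

*Proof of Claim 2.* A shortest cycle has no chord. By monotonicity, it uses at most one element of each window. So its windows form an induced cycle in the coupling graph, of length at most $q$. No arc goes from above a gap to below a gap, so the cycle lies entirely below or entirely above. If the claim fails, we may assume, after mirroring, that cycles below the gaps exist in arbitrarily small windows.

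Take such a cycle $x_1,\dots,x_\ell$ and advance. Choose $v_{1,i}$ and $v_{2,i}$ below the gap of $x_i$, as in Claim 1. We show that the triples $\{x_i,v_{1,i},v_{2,i}\}$ form a knot. Suppose that they are the letter classes of a realisation. For coupled $i<j$ we have

$$v_{1,i}\lhd v_{1,j}\lhd v_{2,i}\lhd v_{2,j},$$

so these four vertices appear in this order or in its reverse. By connectivity the direction is the same for all coupled pairs, say increasing. These vertices determine the decoder on $i,j$, and show that $<$ agrees with $\lhd$ between the two triples. The cycle $x_1,\dots,x_\ell$ now gives a contradiction.

Advance and repeat until there are $2k+1$ knots. None is hit by a vertex of another, and together they have at most $s$ vertices. This contradicts Observation 9. ∎

Call a set of elements *safe* if removing finitely many links destroys all cycles of the precedence graph that meet it.

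**Claim 3.** *Every gap has a safe window.*

*Proof of Claim 3.* Choose windows $J_i$ for its component as in Claim 2, and an internal topological order of $Q$. Choose smaller windows $J_i'$ satisfying (i) or (ii) for every parallel line, where in (ii) we take $[a,b]$ to be the coupled window $J_j$.

By (ii) and connectivity, each element of $Q$ below its gap is followed, for every $j$, by an element of the lower part of $J_j$. The symmetric statement holds above the gaps. Hence all elements below precede all elements above. Let $I$ be the interval of the topological order from the latest first element of a window $J_i'$ to the earliest last element of one. Then each $I\cap J_i$ is a window contained in $J_i'$.

Call a link *inner* if it lies in some $I\cap J_i$. By (i) and (ii), its interior lies in coupled windows, and hence in $I$. So inner links contribute only arcs of the acyclic digraph $Q[I]$.

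Only finitely many other links have an end in $I$. Consider a link on a line $M$ with an interior element in $I\cap J_i$. In case (i), there is at most one such link. In case (ii), the link lies in the coupled window $J_j$. It then has an end in $I$, as otherwise it would jump over the nonempty set $I\cap J_j$. Thus only finitely many links that are not inner involve $I$. Removing them shows that $I$ is safe. ∎

A single element is involved in finitely many links, so it is safe. Finite unions of safe sets are safe. If some line were not safe, the elements $x$ for which the initial segment ending at $x$ is safe would form a gap. This gap could have no safe window, contrary to Claim 3. So all lines are safe, as required. ∎

The matching lower bound comes from chain circuits, which were studied by Alecu and Lozin [4].

**Proposition 20.** *For every $k\ge12$ there are graphs of arbitrarily large lettericity in which every obstruction for $k$-lettericity has at least $\lfloor k/4\rfloor^2$ vertices.*

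*Proof.* Let $\ell=\lfloor k/4\rfloor$. Take vertices $v_{t,i}$ with $t\in[2h]$ and $i\in\mathbb Z_\ell$, and join $v_{t,i}$ to $v_{t',i+1}$ whenever $t\le t'$.

For each odd $t$, the pairs $\{v_{t,i},v_{t+1,i}\}$ form a knot. Indeed, in an order respecting them, each sequence $v_{t,i},v_{t,i+1},v_{t+1,i},v_{t+1,i+1}$ would be monotone, all in the same direction, and this is impossible around the circuit. No vertex of one of these $h$ knots hits another. So the lettericity is at least $h/2$.

An induced subgraph with fewer than $\ell^2$ vertices has a column with at most $\ell-1$ vertices. Cut the circuit at this column. The other columns can be realised row by row, with one letter each. Give the vertices of the chosen column separate letters, and divide each of its two neighbouring columns into at most $\ell$ letters according to traces. This uses fewer than $4\ell\le k$ letters. ∎

## 6 Conclusion

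Two groups of questions remain.

*Bounds on obstructions.* Theorems 16 and 19 both require the lettericity to exceed $k$ by a margin. The first has a polynomial margin. The second has the optimal size, but its proof gives no explicit bound on $f$. We have not been able to combine these features. Can $f$ be taken to be a polynomial? Does lettericity at least $Ck$ already force an obstruction with $k^{O(1)}$ vertices?

*Algorithmic problems.* Theorem 8 is linear in the size of the graph. We do not know whether its additive term can be reduced to $2^{o(k\log k)}$, or whether the exponent 3 in Corollary 17 can be lowered.

## References

[1] M. H. Albert, M. D. Atkinson, M. Bouvel, N. Ruškuc, V. Vatter. Geometric grid classes of permutations. *Trans. Amer. Math. Soc.* 365 (2013).

[2] B. Alecu, R. Ferguson, M. M. Kanté, V. Lozin, V. Vatter, V. Zamaraev. Letter graphs and geometric grid classes of permutations. *SIAM J. Discrete Math.* 36 (2022).

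[3] B. Alecu, M. M. Kanté, V. Lozin, V. Zamaraev. Lettericity of graphs: an FPT algorithm and a bound on the size of obstructions. *Algorithmica* 88 (2026); arXiv:2402.12559.

[4] B. Alecu, V. Lozin. Understanding lettericity I: a structural hierarchy. arXiv:2106.03267.

[5] H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, D. M. Thilikos. (Meta) Kernelization. *J. ACM* 63 (2016).

[6] C. Chekuri, J. Chuzhoy. Degree-3 treewidth sparsifiers. *Proc. SODA* (2015).

[7] G. Even, J. Naor, B. Schieber, M. Sudan. Approximating minimum feedback sets and multicuts in directed graphs. *Algorithmica* 20 (1998).

[8] H. Fernau, S. German, K. Mann, N. Morawietz. Lettericity is NP-complete. arXiv:2609.28023.

[9] F. V. Fomin, D. Lokshtanov, M. Pilipczuk, S. Saurabh, M. Wrochna. Fully polynomial-time parameterized computations for graphs and matrices of low treewidth. *ACM Trans. Algorithms* 14 (2018); arXiv:1511.01379.

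[10] D. Haussler, E. Welzl. ε-nets and simplex range queries. *Discrete Comput. Geom.* 2 (1987).

[11] B. Lindström. On the vector representations of induced matroids. *Bull. London Math. Soc.* 5 (1973).

[12] M. Petkovšek. Letter graphs and well-quasi-order by induced subgraphs. *Discrete Math.* 244 (2002).

[13] B. Reed, K. Smith, A. Vetta. Finding odd cycle transversals. *Oper. Res. Lett.* 32 (2004).

[14] P. D. Seymour. Packing directed circuits fractionally. *Combinatorica* 15 (1995).

[15] V. Vatter. Deciding lettericity is NP-complete, even for four-colorable comparability graphs. arXiv:2610.06482.
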